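\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{challenge}{Challenge}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\SBM}{\mathbb{SBM}}
\newcommand{\ER}{\mathbb{G}(n,1/2)}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal{E}}

\title{Graph Quasirandomness for Hypothesis Testing at Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

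\begin{document}
\maketitle

\begin{abstract}
Bangachev and Bresler asked whether a few simple statistics decide if a stochastic block model can be distinguished from $\ER$, either computationally or information-theoretically. Their results cover four families of models and polynomial tests of degree $o(\log n/\log\log n)$.

We answer the question at every degree, and for every block model whose communities have expected size at least one. The number of communities, their sizes and the signs of their interactions are otherwise arbitrary. If some polynomial of degree $D$ distinguishes the model from $\ER$, then so does one of the following tests, after $n$ and $D$ are increased by polylogarithmic factors: a signed clique, wedge or 4-cycle count, the largest degree deviation, or a scan of the edges or of the codegrees among $O(D)$ vertices. These tests run in time $\exp(\widetilde O(D))$. A single explicit quantity therefore describes the tradeoff between signal and low-degree complexity, all the way up to the information-theoretic threshold.

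The proof bounds Fourier coefficients in bulk. It writes sums over exponentially many graphs as networks of permanents and estimates these as compositions of random operators.
\end{abstract}

\noindent\textbf{Keywords:} Stochastic Block Models, Quasirandom Graphs, Low Degree Polynomial Tests, Statistical--Computational Tradeoffs.

\section{Introduction}

\subsection{Background}

\paragraph{Quasirandomness.}
Chung, Graham and Wilson \cite{CGW} showed that the edge count and the 4-cycle count of a dense graph certify that it resembles $\ER$ in many other respects. Their theorem compares densities up to $o(1)$. Statistical tests detect much smaller deviations, so they need a finer theory.

\paragraph{Hypothesis Testing for Graph Structure.}
Given one graph on $n$ vertices, we wish to decide between
\[
\mathsf H_0:\ \ER \qquad\text{and}\qquad \mathsf H_1:\ \text{a stochastic block model}.
\]
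A standard measure of difficulty is the least degree of a polynomial that separates the hypotheses. Degree $D$ serves as a proxy for running time $\exp(\widetilde\Theta(D))$ \cite{HS,Hop,KWB}. Thresholds are known for many particular models, including one dense community \cite{AV,JKTZ} and a fixed number of large communities \cite{BMNN,HS,BBKMW}. Sparse PCA shows that the required degree can grow polynomially as the signal weakens \cite{DKWB}.

\paragraph{Towards a Theory at Every Degree.}
Bangachev and Bresler \cite{BB} proposed to replace this model-by-model analysis with a quasirandomness theorem, in which the failure of a few simple tests implies the failure of all tests in a large class. They asked for both a computational and an information-theoretic version.

For planted subgraphs, Yu, Zadik and Zhang \cite{YZZ} proved that signed stars are optimal among constant-degree polynomials. Elimelech and Huleihel \cite{EH} then found the statistical threshold, and the threshold at degree $O(\log n)$, for dense planted subgraph models. In these models planting can only add edges. For signed interactions, \cite{BB} proved that stars and 4-cycles suffice when there are two communities or when all communities have linear size. They also treated diagonal and nonnegative interactions. Their method reaches degree $o(\log n/\log\log n)$, and they single out degree $\omega(\log n)$ as an open problem needing new techniques. We treat all degrees, with no restriction on the interactions.

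\subsection{Stochastic Block Models, Signed Counts, and Scans}

\begin{definition}
Let $p$ be a probability vector on $[k]$ and let $Q\in[-1,1]^{k\times k}$ be symmetric. In $\SBM(n;p,Q)$, the vertices receive independent labels $x_u\sim p$. Given the labels, each pair $uv$ is independently an edge with probability $(1+Q_{x_ux_v})/2$.
\end{definition}

Write $Y_{uv}=1$ for an edge and $Y_{uv}=-1$ for a non-edge. For a graph $H$ let $\chi_H=\prod_{uv\in H}Y_{uv}$. The \emph{signed count} of $H$ is the sum of $\chi_{H'}$ over all copies $H'$ of $H$ in $\K_n$. Following \cite{BB}, put
\[
\Phi(H)=\E\prod_{uv\in H}Q_{x_ux_v},\qquad \Psi(H)=|\Phi(H)|^{1/|V(H)|}.
\]
The expected signed degrees and codegrees, divided by $n$, are described by
\[
d_a=\sum_b p_bQ_{ab},\qquad R_{ab}=\sum_c p_cQ_{ac}Q_{bc}.
\]

\begin{definition}
For a symmetric $k\times k$ matrix $M$, let
\[
\den_D(M)=\max\ \frac1m\sum_{i,i'=1}^m M_{a_ia_{i'}}^2 .
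\]
The maximum is over lists $(a_1,\dots,a_m)$ with $1\le m\le D$ in which each community $a$ occurs at most $np_a$ times.
\end{definition}

Thus $\den_D(M)$ is the value of a densest subgraph problem on at most $D$ vertices. Let $\ell=\lceil\log n\rceil$ and $\mathcal A_n=\{\K_2,\K_3,\dots,\K_{\ell+1},\Star_2,\Cyc_4\}$. Here $\K_r$ is a clique, $\Star_2$ is the wedge and $\Cyc_4$ is the 4-cycle. Our central quantity is
\begin{equation}\label{eq:Gamma}
\Gamma_D=\max\Big\{\ n\max_{H\in\mathcal A_n}\Psi(H)^2,\quad n\max_a d_a^2,\quad \den_D(Q),\quad n\,\den_D(R)\ \Big\}.
\end{equation}
Its four terms correspond to the following \emph{simple tests with budget $D$}. They are specified fully in Section~\ref{sec:upper}.
\begin{enumerate}
\item The signed count of a graph in $\mathcal A_n$.
\item The largest signed degree in absolute value.
\item The \emph{edge scan}, which maximizes a weighted sum of the signed edges between two tuples of at most $D$ vertices.
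\item The \emph{codegree scan}, which does the same with signed codegrees in place of edges.
\end{enumerate}

\subsection{Our Results}

A polynomial in the variables $Y_{uv}$ has \emph{width} at most $D$ if each of its monomials involves at most $D$ vertices. Degree $D$ implies width at most $2D$, and every function of the graph has width at most $n$.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $k,p,Q$ and $2\le D\le n$ depend arbitrarily on $n$, and suppose that $np_a\ge\log^2n$ for all $a$.
\begin{enumerate}
\item If $\Gamma_D\ge\log^6n$, then a simple test with budget $D$ distinguishes $\SBM(n;p,Q)$ from $\ER$ with error probability $o(1)$. It runs in time $n^{2D+O(\log n)}$.
\item If $\Gamma_D\le\log^{-C_0}n$, then every polynomial of width at most $D$ fails to distinguish them, in the sense of Definition~\ref{def:fail}. When $D=n$, their total variation distance is $o(1)$.
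\end{enumerate}
\end{theorem}

A small increase in the number of vertices closes the gap between the two parts.

\begin{corollary}[Quasirandomness at Every Degree]\label{cor:main}
Suppose that $np_a\ge1$ for all $a$, and that a polynomial of degree $D=D(n)$ distinguishes $\SBM(n;p,Q)$ from $\ER$. Then, for some $n'\le n\log^Cn$, a simple test with budget at most $D\log^Cn$ distinguishes $\SBM(n';p,Q)$ from $\mathbb G(n',1/2)$ with error probability $o(1)$. Here $C$ is an absolute constant.
\end{corollary}

\subsection{Implications and Interpretations}

\paragraph{Running Times.}
Only the last two terms of \eqref{eq:Gamma} depend on $D$. Up to logarithmic factors, every block model therefore falls into one of three cases.
\begin{itemize}
\item A count or the degree test succeeds, in quasi-polynomial time.
\item These tests fail, but $\Gamma_D$ first reaches $1$ at some $D^*\le n$. Then a scan succeeds in time $\exp(\widetilde O(D^*))$, and polynomials of degree below $D^*$ fail.
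\item We have $\Gamma_n<1$, and no test succeeds.
\end{itemize}
In particular, the two scans account for all of the power that polynomials gain at higher degree. Appendix~\ref{app} gives examples.

\paragraph{Scope.}
Our results lose polylogarithmic factors, so they do not separate polynomial from quasi-polynomial time. The constant-degree conjecture of \cite{BB} concerns this finer scale, and we do not address it. For $D<n$, part 2 is a theorem about polynomials. It is only evidence about general algorithms, since the low-degree heuristic has counterexamples \cite{Mao}.

\subsection{Prior Techniques and Barriers}

A lower bound requires control of $\sum_H\Phi(H)^2$ over the subgraphs $H$ of $\K_n$. The inequalities of \cite{BB,YZZ}, like those of Lov\'asz \cite{Lov} for signed graphons, bound one graph at a time.

\begin{challenge}\label{ch:one}
There are $v^{\Omega(v)}$ non-isomorphic cubic graphs on $v$ vertices. Bounding each one separately loses a power of $D$ per vertex, which is too much when $D$ is a power of $n$.
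\end{challenge}

A second method adds all multigraphs to the sum, which amounts to comparing with a Gaussian model \cite{BBKMW}. This does treat all graphs together, but it changes the answer.

\begin{challenge}\label{ch:two}
The doubled edge contributes about $n^2(\E Q_{x_1x_2}^2)^2$ to the Gaussian sum. With many communities, this can be polynomially large even though polynomially high degree is needed in the graph.
\end{challenge}

\subsection{Our Key Ideas}

\paragraph{Main Idea 1: Networks of Permanents.}
We color each graph so that the edges between any two colors form a matching. All terms $\Phi(H)^2$ are nonnegative, so we may sum over every possible matching, and this produces permanents. The pointwise bounds needed on these permanents are exactly what the failure of the two scans provides. This addresses Challenge~\ref{ch:one}, and it avoids the doubled edges of Challenge~\ref{ch:two}.

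\paragraph{Main Idea 2: Sampling and Ordering.}
After each label is replaced by a finite random sample, the network becomes a composition of matrices, as in the work of Mingo and Speicher \cite{MS}. This gives a good bound provided that every sampled vertex has both an earlier and a later neighbor. The remaining vertices must be integrated out exactly, so they must be pairwise non-adjacent. We show that a suitable order with few levels exists in every connected graph of small degree other than a clique. This is how cliques enter \eqref{eq:Gamma}.

\section{Preliminaries}

\subsection{Notation}
The letter $C$ denotes an absolute constant that may change from line to line, and $n$ is large. Subscripts $0$ and $1$ on expectations and variances refer to the two hypotheses. Graphs have no isolated vertices. Functions of labels carry the $L^2(p)$ norm, and $Q$ acts on them by $(Qf)(a)=\sum_bp_bQ_{ab}f(b)$. For lists $X,X'$ we write $M[X,X']$ for the corresponding submatrix, with repetitions, and we put $M[X]=M[X,X]$. For matrices, $\|\cdot\|_F$, $\|\cdot\|_{\op}$ and $\|\cdot\|_q$ are the Frobenius, operator and Schatten norms.

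\subsection{Testing via Low Degree Polynomials}

\begin{definition}[as in \cite{BB}]\label{def:fail}
Let $s=\max(\Var_0f,\Var_1f)^{1/2}$. The polynomial $f$ \emph{distinguishes} the hypotheses if $|\E_1f-\E_0f|=\omega(s)$. It \emph{fails} if $|\E_1f-\E_0f|=o(s)$.
\end{definition}

The characters $\chi_H$ are orthonormal under $\mathsf H_0$. Besides the bounds of Hoeffding and Chernoff, we use three published inequalities.

\begin{itemize}
\item \emph{Hanson--Wright} \cite{RV}. If $\xi$ is a vector of independent uniform signs and $M$ has zero diagonal, then $\Pr[|\xi^TM\xi|\ge t]\le2\exp(-\min(t^2/\|M\|_F^2,\,t/\|M\|_{\op})/C)$.
\item \emph{Finner} \cite{Fin}. Let $f_i\ge0$ be functions of independent random variables, each of which appears in at most $q$ of the functions. Then $\E\prod_if_i\le\prod_i(\E f_i^q)^{1/q}$.
\item \emph{Matrix Rosenthal} \cite[Corollary 7.4]{MJCFT}. For independent positive semidefinite random matrices $P_i$ and $s\ge3$,
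\[
\Big(\E\big\|\textstyle\sum_iP_i\big\|_s^s\Big)^{1/2s}\le\big\|\sum_i\E P_i\big\|_s^{1/2}+C\sqrt s\,\Big(\sum_i\E\|P_i\|_s^s\Big)^{1/2s}.
\]
\end{itemize}

\subsection{Simple Facts about Stochastic Block Models}

Let $\sigma^2=\max_aR_{aa}$. The definitions and Cauchy--Schwarz give
\begin{equation}\label{eq:facts}
\Phi(\Star_2)=\|d\|^2,\quad \|Q\|_{\op}^4\le\Phi(\Cyc_4)=\E R_{x_1x_2}^2,\quad |R_{ab}|\le\sigma^2,\quad \sigma^4\le\den_D(R).
\end{equation}

\begin{lemma}\label{lem:deal}
Assume that $D\ge2$ and $np_a\ge\log^2n$ for all $a$.
\begin{enumerate}
\item If a list $X$ has length at most $2D$ and contains each $a$ at most $9np_a$ times, then $\|M[X]\|_F^2\le36\,\den_D(M)|X|$.
\item Some nonempty list $X$ of length at most $D$ contains each $a$ at most $np_a/8$ times and satisfies $\|M[X]\|_F^2\ge\den_D(M)|X|/36$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort a list $X$ and deal it cyclically into $36$ piles. As $X'$ ranges over the unions of two piles, the lengths $|X'|$ sum to $35|X|$, while the values $\|M[X']\|_F^2$ sum to at least $\|M[X]\|_F^2$. So some $X'$ has at least $1/36$ of the density of $X$. In part 1 this $X'$ is allowed in the definition of $\den_D$. For part 2, apply the same procedure to a maximizing list.
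\end{proof}

\begin{lemma}[Rooted Cliques]\label{lem:clique}
Suppose that $\Phi(\Cyc_4)\le\theta^2$ and $\sigma^4\le\theta$. Let $r\ge3$ and $1\le s<r$, and let $\phi_i$ be functions with $|\phi_i|\le b$, where $b\ge1$. Then
\[
T(x_1,\dots,x_s)=\E_{x_{s+1},\dots,x_r}\prod_{i>s}\Big(\phi_i(x_i)\prod_{i'<i}Q_{x_{i'}x_i}\Big)
\quad\text{satisfies}\quad \|T\|^2\le b^{2r}\theta^{r-s/2}.
\]
\end{lemma}
\begin{proof}
Let $w=\E_{x_r}\phi_r(x_r)\prod_{i<r}Q_{x_ix_r}$. Expanding the square, as in \cite{CGW,BB}, gives
\[
\|w\|^2\le b^2\,\E|R_{x_1x_2}|^{r-1}\le b^2\theta^{2+(r-3)/2}.
\]
Now apply Cauchy--Schwarz in $x_{s+1},\dots,x_{r-1}$, keeping $w$ and the edges to $x_1$. This costs at most $(b^2\sigma^2)^{r-s-1}$.
\end{proof}

\subsection{Meta Theorems on Graph Sums}

Let $\nu$ be a measure on a set $\Omega$ with $|\Omega|\le n^2$, whose total mass is an integer $N\le n$. A \emph{network} consists of variables $z_u\in\Omega$, indexed by $u\in J$, and of \emph{factors} $F$. Each factor is a complex function of a set $J_F$ of the variables. Every variable and every factor has a real \emph{time}, and no variable in $J_F$ has the same time as $F$.

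We view $F$ as an integral kernel with respect to $\nu$, whose rows are its earlier variables and whose columns are its later variables. Let $[F]$ be the largest operator norm that can be obtained by freezing some of its variables, possibly none or all, at arbitrary values. Operator norms are at most $L^2$ norms, so $[F]$ is at most the largest $L^2$ norm obtained in this way.

\begin{theorem}[Network Inequality]\label{thm:network}
Suppose that every variable belongs to at most $\ell$ factors, including an earlier one and a later one. Then, for any functions $\delta_u$,
\[
\Big|\int\prod_u\delta_u(z_u)\prod_FF\ d\nu^J\Big|\le\prod_u\|\delta_u\|_\infty\prod_F(C\sqrt\ell)^{|J_F|}\,[F].
\]
\end{theorem}
\begin{proof}
Draw independent points $z_{u,i}$ from $\nu/N$, for $u\in J$ and $i\in[N]$. The integral equals $\E S$, where $S$ is the sum of the integrand over all $N^{|J|}$ ways to choose one point for each variable. Let $\widehat F$ be the matrix of the values of $F$ on these points.

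\emph{Composition} (following \cite{MS}). Attach a copy of $\mathbb C^N$ to each incidence between a variable and a factor. A variable $u$ that has $a$ earlier and $b$ later factors defines the operator
\[
\sum_{i\le N}\delta_u(z_{u,i})\,e_i^{\otimes b}(e_i^{\otimes a})^T .
\]
Since $a,b\ge1$, its norm is at most $\|\delta_u\|_\infty$. Tensor these operators and the matrices $\widehat F$ with identities, and compose them in order of time. The result is the scalar $S$. Hence $|S|\le\prod_u\|\delta_u\|_\infty\prod_F\|\widehat F\|_{\op}$. Put $q=4\ell$. By Finner's inequality, it remains to show that
\begin{equation}\label{eq:sample}
(\E\|\widehat F\|_q^q)^{1/q}\le(C\sqrt\ell)^{|J_F|}[F].
\end{equation}

\emph{Removing one sample at a time.} Let $M$ be a matrix-valued function on $\Omega$. Let $\widehat M$ be the vertical stack of its values at $N$ sample points, and let $M^\nu$ be the stack of the matrices $\nu(z)^{1/2}M(z)$ for $z\in\Omega$. The matrix $\widehat M^*\widehat M$ is a sum of independent positive semidefinite matrices, with mean $(M^\nu)^*M^\nu$. So the matrix Rosenthal inequality with $s=q/2$ gives
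\[
(\E\|\widehat M\|_q^q)^{1/q}\le\|M^\nu\|_q+C\sqrt q\,N^{1/q}\big(\E_z\|M(z)\|_q^q\big)^{1/q}.
\]
Apply this to the variables of $F$ one by one, conditioning on the other samples and transposing for column variables. Minkowski's inequality leaves $2^{|J_F|}$ terms. In each term, every variable is either frozen or integrated against $\nu$. The resulting kernel has rank at most $n^{2|J_F|}$, so its Schatten norm is at most $n^{2|J_F|/q}[F]$. Since $n^{1/q}\le2$, this proves \eqref{eq:sample}.
\end{proof}

The next lemma supplies the times. It is a relative of the $st$-numbering of a graph \cite{LEC}.

\begin{lemma}[Ordering]\label{lem:order}
There is a totally ordered palette of at most $\ell^7$ colors with the following property. Let $H$ have maximum degree at most $\ell$ and no complete component. Then $H$ has a coloring and an independent set $I$ such that:
\begin{enumerate}
\item $I$ contains every leaf, and the color of a vertex determines whether it lies in $I$;
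\item distinct vertices at distance at most $2$ have different colors;
\item every vertex outside $I$ has a neighbor of smaller color and a neighbor of larger color.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the maximum independent sets, choose $I$ with the least sum of degrees. Every vertex $u\notin I$ has a neighbor in $I$. Fix one and call it the \emph{anchor} of $u$.

We claim that each component $W$ of $H-I$ has at least two neighbors in $I$. Suppose that it has only one, $\alpha$. Then $\alpha$ is adjacent to all of $W$. Moreover $W$ is a clique, since otherwise $\alpha$ could be exchanged for two vertices of $W$. The clique $W\cup\{\alpha\}$ is not a component of $H$, so $\alpha$ has larger degree than the vertices of $W$. Exchanging $\alpha$ for one of them lowers the sum of degrees, a contradiction. In particular, every leaf lies in $I$.

Assign integers $f(\alpha)\in[\ell^3+1]$ to the vertices of $I$, so that vertices within distance $3$ receive different values. Each $u\notin I$ will receive a value within $1/3$ of the value of its anchor $\alpha$. Call $u$ a \emph{seed} if, for some $\beta\in I\setminus\{\alpha\}$, it has a neighbor $u'$ that equals $\beta$ or is anchored at $\beta$. For a seed, fix such a $\beta$ and put
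\[
f(u)=f(\alpha)+\tfrac13\operatorname{sign}\big(f(\beta)-f(\alpha)\big).
\]
Then $f(u)$ lies strictly between $f(\alpha)$ and $f(u')$.

By the claim, every component of $H-I$ contains a seed. Along a shortest path in $H-I$ from $u$ to a seed, all vertices have the same anchor $\alpha$, so the path has fewer than $\ell$ edges. For a non-seed $u$, define $f(u)=(f(\alpha)+f(u'))/2$ by induction on the distance to a seed, where $u'$ is the next vertex on such a path. Again $f(u)$ lies strictly between the values of two neighbors.

The function $f$ takes values in a fixed set of size $(\ell^3+1)(2\ell+1)$, and it is an integer exactly on $I$. Refine it lexicographically by a proper $(\ell^2+1)$-coloring of the square of $H$.
\end{proof}

\section{Proofs of Main Results}

\subsection{The Simple Tests: Part 1 of Theorem~\ref{thm:main}}\label{sec:upper}

Put $\Lambda=\log^3n$. We first show that the degree test, each scan and the 4-cycle count succeed whenever their own term in \eqref{eq:Gamma} is at least $\Lambda$.

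\paragraph{Degrees.}
By Hoeffding's inequality, with high probability every sum $\sum_yY_{uy}$ is within $C\sqrt{n\log n}$ of $0$ under $\mathsf H_0$, and of $(n-1)d_{x_u}$ under $\mathsf H_1$. Every community is nonempty with high probability. So $\max_u|\sum_yY_{uy}|$ gives a successful test when $n\max_ad_a^2\ge\Lambda$.

\paragraph{Scans.}
Split the vertices into halves $V_1$ and $V_2$. Take $M=Q$ or $M=R$, and let $X$ be the list from part 2 of Lemma~\ref{lem:deal}. Put $m=|X|$, $B=M[X]$ and $E=\|B\|_F^2$. We scan the at most $n^{2m}$ pairs of disjoint $m$-tuples $(u_i),(u_i')$ of distinct vertices in $V_1$. Under $\mathsf H_1$, with high probability there is a \emph{correct} pair, in which both tuples have label list $X$. Fix one, using only the labels in $V_1$.

For $M=Q$, use $Z=\sum_{i,i'}B_{ii'}Y_{u_iu'_{i'}}$ with threshold $E/2$. Its mean is $0$ under $\mathsf H_0$, and $E$ for the correct pair. A deviation by $E/2$ has probability at most $2e^{-E/8}$. If $\den_D(Q)\ge\Lambda$, then $E\ge m\Lambda/36$, so a union bound shows that the scan succeeds.

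For $M=R$, use
\[
Z=\sum_{y\in V_2}\sum_{i,i'}B_{ii'}Y_{u_iy}Y_{u'_{i'}y}
\]
with threshold $|V_2|E/2$. If $n\,\den_D(R)\ge\Lambda$, then $nE\ge m\Lambda/36$. Since $m\le n$, also $n\sqrt E\ge m\sqrt\Lambda/6$. By Hanson--Wright, under $\mathsf H_0$ each pair passes the threshold with probability at most $2\exp(-\min(nE,n\sqrt E)/C)=o(n^{-2m})$.

For the correct pair, the terms indexed by $y\in V_2$ are independent. Given $x_y$, put $w=Q[X,x_y]$. The term has conditional mean $w^TBw\ge0$ and conditional second moment at most $(w^TBw)^2+2|Bw|^2+E$. Since $\E ww^T=B$, its mean is $E$. It follows that $w^TBw\le E/\min_ap_a$ always, and that $\E|Bw|^2=\operatorname{tr}B^3\le E^{3/2}$. Hence
\[
\frac{\Var_1Z}{(\E_1Z)^2}\le C\Big(\frac1{n\min_ap_a}+\frac1{n\sqrt E}+\frac1{nE}\Big)=o(1),
\]
and the scan succeeds.

\paragraph{Signed Counts.}
Let $H$ have $h$ vertices and put $\gamma=n\Psi(H)^2$. For $S\subseteq V(H)$, let $T_S(x_S)$ be the expectation, given the labels in $S$, of the product of $Q$ over the edges not contained in $S$. Two copies of $H$ are conditionally independent given the labels and edges on their common vertices. The proportion of pairs of copies with $s$ common vertices is at most $(h^2/n)^s$. So, under either hypothesis, the variance of the signed count divided by its squared $\mathsf H_1$-mean is at most
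\begin{equation}\label{eq:var}
\gamma^{-h}\sum_{s=1}^hh^{2s}n^{h-s}\max_{|S|=s}\|T_S\|^2 .
\end{equation}
By Chebyshev's inequality, it suffices to show that this is $o(1)$.

Take $H=\Cyc_4$ and write $\Phi=\Phi(\Cyc_4)=\gamma^2/n^2$. For $s=1$ we have $0\le T_S\le\|Q\|_{\op}^2\le\Phi^{1/2}$ and $\E T_S=\Phi$, so $\|T_S\|^2\le\Phi^{3/2}$. For $s=2,3$ we have $\|T_S\|^2\le\Phi$. Thus \eqref{eq:var} is $O(1/\gamma)$ when $\gamma\ge\Lambda$.

We may now assume that the terms treated so far are all below $\Lambda$. With $\theta=\Lambda/n$, \eqref{eq:facts} gives $\max_ad_a^2\le\theta$, $\|Q\|_{\op}^2\le\theta$, $\sigma^4\le\theta$ and $\Phi(\Cyc_4)\le\theta^2$. Since $\Gamma_D\ge\Lambda^2$, some remaining graph in $\mathcal A_n$ has $\gamma\ge\Lambda^2$. The term $s=h$ of \eqref{eq:var} is then $(h^2/\gamma)^h=o(1)$. The other terms have sum $o(1)$, by the following bounds.
\begin{itemize}
\item For $\K_2$, we have $\|T_S\|^2=\|d\|^2\le\theta$.
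\item For $\Star_2$, we have $\|T_S\|^2\le\theta\,\Phi(\Star_2)$ when $s=1$, and $\|T_S\|^2\le\max(\Phi(\Star_2),\theta^2)$ when $s=2$. Here $\Phi(\Star_2)=(\gamma/n)^{3/2}$.
\item For $\K_h$ with $h\ge3$, Lemma~\ref{lem:clique} bounds the $s$-th term by $(h^2/\sqrt n)^s$.
\end{itemize}
The stated running time follows by enumeration. \qed

\subsection{The Lower Bound: Part 2 of Theorem~\ref{thm:main}}

Put $\eta=\Gamma_D\le1$. Call a list of communities \emph{legal} if each $a$ occurs in it at most $\tau_a=\lceil4np_a\rceil$ times. Let $\cE$ be the event that $(x_1,\dots,x_n)$ is legal. By the Chernoff bound, $\Pr[\cE]=1-o(1)$. We work on this event, following the conditional low-degree method \cite{BEHSWZ}. Put $\Phi^\cE(H)=\E_1[\one_\cE\chi_H]$.

\begin{proposition}\label{prop:sum}
If $\eta\le\log^{-C_0}n$, then
\[
\sum_{H\subseteq\K_n,\ 2\le|V(H)|\le D}\Phi^\cE(H)^2=o(1).
\]
\end{proposition}

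This implies part 2. Indeed, let $f$ have width at most $D$ and $\E_0f=0$. Cauchy--Schwarz and the proposition give $|\E_1[f\one_\cE]|=o(\sqrt{\Var_0f})$. Also,
\[
\big|\E_1[f\one_\cE]-\Pr[\cE]\,\E_1f\big|\le\sqrt{\Pr[\cE^c]\,\Var_1f}.
\]
So $f$ fails, and the estimates are uniform in $f$. When $D=n$, applying them to centered indicator functions bounds the total variation distance. We now prove the proposition.

\subsubsection{Step 1: Writing the conditioning as a mixture of products.}

For integers $t,\tau\ge0$,
\[
\one[t>\tau]=\frac1{2\pi i}\oint_{|\zeta|=2}\zeta^{t}\,\frac{\zeta^{-\tau-1}\,d\zeta}{\zeta-1}.
\]
The measure against which $\zeta^t$ is integrated has total variation at most $2^{-\tau}$. Let $t_a$ be the size of community $a$, and expand $\one_\cE=\prod_a(1-\one[t_a>\tau_a])$. We obtain
\begin{equation}\label{eq:mix}
\one_\cE=\int\prod_{u=1}^n\phi(x_u)\,d\pi(\phi)
\end{equation}
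for a complex measure $\pi$. Each function $\phi$ has modulus $2$ on some set $B\subseteq[k]$ and equals $1$ elsewhere. Put $\rho=\rho(\phi)=n\sum_{a\in B}p_a\le n$. Then
\begin{equation}\label{eq:phi}
|\E\phi|\le e^{\rho/n},\qquad \|\phi-1\|^2\le\frac{9\rho}n,\qquad \int e^{2\rho}\,d|\pi|\le\prod_a\big(1+(e^2/16)^{np_a}\big)\le2 .
\end{equation}

\subsubsection{Step 2: Grouping the graphs into patterns.}

Fix $2\le v\le D$ and a graph $H$ on the vertex set $[v]$. Let $P$ be the set of its vertices of degree greater than $\ell$. Delete $P$, and replace each edge from a vertex $u\notin P$ to $P$ by a new \emph{virtual leaf} attached to $u$. The original vertices are called \emph{real}.

The resulting graph has maximum degree at most $\ell$. Each of its complete components is of one of two kinds. It is either a \emph{small clique}, meaning a component $\K_r$ of $H$ with $r\le\ell+1$, or a leaf of $H$ attached to $P$ together with its virtual leaf. Let $H^\circ$ be the union of the other components.

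Apply Lemma~\ref{lem:order} to $H^\circ$. Then refine the colors on $I$ lexicographically as follows. The color of a leaf also records whether it is virtual, and the color of its neighbor. The color of a non-leaf also records the colors of two of its neighbors. Number the colors in order as $1,\dots,\kappa$, where $\kappa\le\ell^{22}$. Let $V_c$ be the set of real vertices of color $c$, and let $V_{c,c'}\subseteq V_c$ be those with a neighbor of color $c'$.

The \emph{pattern} of $H$ consists of the following data:
\begin{itemize}
\item the set $P$, the number $j_P$ of edges inside $P$, and the set of leaves attached to $P$;
\item for each $r$, the set of vertices that lie in small cliques of size $r$;
\item all the sets $V_c$ and $V_{c,c'}$.
\end{itemize}
Let $j$ be the number of edges outside the small cliques, and let $j'$ be the number of vertices inside them. The pattern determines both, and we have $v\le2j+j'$ and $|P|\le2j/\ell$. To specify a pattern, it is enough to give the role of each vertex and at most $2j$ colors of neighbors. So the number of patterns with given $j$ and $j'$, over all $v$, is at most $\ell^{C(j+j')}$.

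Every graph with a given pattern arises by making the following choices:
\begin{enumerate}
\item a set of $j_P$ edges inside $P$;
\item an endpoint in $P$ for each virtual leaf;
\item a partition of the small-clique vertices into cliques of the prescribed sizes;
\item a bijection $V_{c,c'}\to V_{c',c}$ for each pair $c<c'$ of non-virtual colors.
\end{enumerate}
In the last item we used part 2 of Lemma~\ref{lem:order}. Some choices give multigraphs, or give the same graph more than once. This is harmless because all the terms we sum are nonnegative.

\subsubsection{Step 3: The sum over one pattern.}

Fix a pattern. Let $L(x)$ be the indicator that the labels are legal on each of the following sets: the set $P$, each set $V_{c,c'}$ outside $I$, and each class $V_c$ of non-leaves in $I$. Note that $L$ does not involve the leaves or the small cliques. Put
\[
\Phi_\phi(H)=\E\Big[L(x)\prod_{u\in[v]}\phi(x_u)\prod_{uu'\in H}Q_{x_ux_{u'}}\Big].
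\]
Since $L=1$ on $\cE$, \eqref{eq:mix} gives
\begin{equation}\label{eq:rep}
\Phi^\cE(H)=\int(\E\phi)^{n-v}\,\Phi_\phi(H)\,d\pi(\phi).
\end{equation}
Let $N=\lceil n/v\rceil\le2n/v$. Our goal is the bound
\begin{equation}\label{eq:goal}
N^v\sum_{\text{choices}}|\Phi_\phi(H)|^2\le(\ell^C\sqrt\eta)^{j+j'}e^\rho .
\end{equation}

Write the square using two independent labelings. Let $\Omega=[k]^2$ and $\nu=N\,(p\otimes p)$. For $z=(x,x')$ and $w=(y,y')$ define
\[
U(z,w)=Q_{xy}Q_{x'y'},\qquad U_2(z,w)=\int U(z,\cdot)U(\cdot,w)\,d\nu=NR_{xy}R_{x'y'},\qquad \psi(z)=\phi(x)\overline{\phi(x')}.
\]
Call a list in $\Omega$ legal if both of its coordinate lists are legal. Then $N^v|\Phi_\phi(H)|^2$ is the integral against $\nu^v$ of $\prod_u\psi(z_u)\prod_{uu'\in H}U(z_u,z_{u'})$, multiplied by the legality indicators. Summing over a bijection in item 4 produces the permanent $\per U[z_{V_{c,c'}},z_{V_{c',c}}]$. Summing over the endpoint of a virtual leaf at $u$ produces $h(z_u)$, where
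\[
h=\sum_{u'\in P}U(z_{u'},\cdot).
\]

We collect the estimates that follow from $\Gamma_D=\eta$. Let $X$ be the concatenation of at most two legal lists, each of length at most $v$. Lemma~\ref{lem:deal} and the inequality $2|ab|\le a^2+b^2$ give
\begin{equation}\label{eq:point}
\sum_{z,w\in X}|U(z,w)|\le C\eta|X|,\qquad \sum_{z,w\in X}|U_2(z,w)|\le C\eta|X|/v .
\end{equation}
With respect to $\nu$, the 4-cycle term gives
\begin{equation}\label{eq:spec}
\|U\|_{\op}^2\le\|U_2\|_{L^2}=N^2\Phi(\Cyc_4)\le(2\eta/v)^2 .
\end{equation}
A permanent is bounded by the product of the absolute row sums. So, by AM--GM, for legal lists $X,X'$ of length $t\le v$,
\begin{equation}\label{eq:per}
|\per U[X,X']|\le(C\eta)^t,\qquad t!\,|\per U_2[X,X']|\le(C\eta)^t .
\end{equation}
Expanding both permanents shows that, for any lists $X,X'$ of length $t$,
\begin{equation}\label{eq:gram}
\int\per U[X,z]\,\per U[X',z]\,d\nu^t(z)=t!\,\per U_2[X,X'] .
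\end{equation}
In particular, $\|\per U[X,\cdot]\|_{L^2}^2\le(C\eta)^t$ when $X$ is legal.

Finally, integrating out a real leaf produces the function $g(z)=N\,(Q\phi)(x)\overline{(Q\phi)(x')}$. We have $Q\phi=d+Q(\phi-1)$. Hence \eqref{eq:facts} and \eqref{eq:phi} give
\begin{equation}\label{eq:Qphi}
\|Q\phi\|^2\le2(\eta/n)^{3/2}+18\eta\rho/n^2 .
\end{equation}
Let $X$ be a legal list of at most $v$ communities. The Gram matrix of the rows of $Q$ indexed by $X$ is $R[X]$, and $\|R[X]\|_{\op}\le\|R[X]\|_F\le C\sqrt\eta$ by Lemma~\ref{lem:deal}. Therefore
\[
\sum_{a\in X}|(Q\phi)(a)|^2\le2v\eta/n+C\sqrt\eta\,\rho/n .
\]
Put $\beta=1+\rho/v$. Using $N\le2n/v$ and $v\le n$, we conclude that
\begin{equation}\label{eq:g}
v\|g\|_{L^2(\nu)}\le C\eta\beta,\qquad \sum_{z\in X}|g(z)|\le C\sqrt\eta\,\beta\quad\text{for legal lists $X$ in $\Omega$ with $|X|\le v$}.
\end{equation}

\subsubsection{Step 4: The set $P$ and the small cliques.}

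We bound the integral over $z_P$ by a supremum over legal $z_P$. This costs a factor $(4N)^{|P|}\le C^j$, because $|P|\le2j/\ell$. With $z_P$ fixed, the sum over the choices factorizes.

By \eqref{eq:point}, the edges inside $P$ contribute at most $(C\eta v)^{j_P}/j_P!\le(C\eta)^{j_P}e^v$. Each leaf attached to $P$ contributes $|\sum_{u\in P}g(z_u)|\le C\sqrt\eta\,\beta$.

The number of partitions into small cliques is at most the product of $v^{r-1}$ over the cliques. So a clique of size $r$ contributes at most
\[
v^{r-1}N^r|\lambda_r|^2\le\frac{(2n)^r}v|\lambda_r|^2,\qquad\text{where}\quad \lambda_r=\E\prod_{i\le r}\phi(x_i)\prod_{i<i'\le r}Q_{x_ix_{i'}}.
\]
Replace the factors $\phi$ by $1$, one at a time. This writes $\lambda_r-\Phi(\K_r)$ as a sum of $r$ inner products of $\phi-1$ with rooted clique functions $T$. Each of these satisfies $\|T\|^2\le(C\sqrt\eta)^rn^{1-r}$. For $r\ge3$ this follows from Lemma~\ref{lem:clique} with $\theta=\eta/n$. For $r=2$ the function $T$ is $d$ or $Q\phi$, and it follows from \eqref{eq:facts} and \eqref{eq:Qphi}. Since $n^r\Phi(\K_r)^2\le\eta^r$, we get $n^r|\lambda_r|^2\le(C\sqrt\eta)^r(1+\rho)$. Hence the clique contributes at most $(C\sqrt\eta)^r\beta$.

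\subsubsection{Step 5: The network on $H^\circ$.}

Integrate out the real vertices of $I$. What remains is a network whose variables are the vertices of $J=V(H^\circ)\setminus I$, with $\delta_u=\psi$. The time of a variable is its color. There are two kinds of factors:
\begin{itemize}
\item one for each pair $c<c'$ of colors on $J$ that are joined by edges, at time $c+\frac12$;
\item one for each color $c$ used on $I$, at time $c$.
\end{itemize}
Each factor includes the legality indicators of its own sets. By Lemma~\ref{lem:order}, the hypotheses of Theorem~\ref{thm:network} hold.

We now bound $[F]$ for each factor, and we write $e(F)$ for the number of edges of $H^\circ$ that $F$ represents. In each set $V_{c,c'}$ the frozen values must be legal, since otherwise the factor vanishes. Once this is noted, the indicators on the variables in $J$ can be dropped. They act as row or column projections, so they increase neither operator norms nor $L^2$ norms.

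\paragraph{Case 1) Two colors on $J$.}
The factor is an $m\times m$ permanent of $U$, where $m=e(F)$. Group the permutations according to the set of rows matched to frozen columns and the set of columns matched to frozen rows. There are at most $4^m$ groups. Each group sums to a product of four permanents in disjoint variables. For a permanent of size $t$, we have the following bounds.
\begin{itemize}
\item The frozen--frozen permanent is a scalar of modulus at most $(C\eta)^t$, by \eqref{eq:per}.
\item Each of the two frozen--free permanents has $L^2$ norm at most $(C\eta)^{t/2}$, by \eqref{eq:gram}.
\item The free--free permanent has operator norm at most $t!\|U\|_{\op}^t\le(2\eta)^t$, by \eqref{eq:spec}.
\end{itemize}
Hence $[F]\le(C\sqrt\eta)^{e(F)}$.

\paragraph{Case 2) A class $V_c$ of non-leaves in $I$.}
Let $m=|V_c|$. The factor is
\[
F(z)=\int\vartheta(y)\prod_{c'}\per U[y_{V_{c,c'}},z_{V_{c',c}}]\,d\nu^m(y),
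\]
where $|\vartheta|\le4^m$ and $\vartheta$ is supported on legal lists. The sets $V_{c',c}$ are disjoint. By the refinement of the colors, there are two colors $c_1\ne c_2$ with $V_{c,c_1}=V_{c,c_2}=V_c$.

Let $X_{c'}$ be the list of frozen values in $V_{c',c}$. Expand each permanent according to the subset $A_{c'}\subseteq V_{c,c'}$ that is matched to $X_{c'}$, and put $B_{c'}=V_{c,c'}\setminus A_{c'}$. This gives at most $2^{e(F)}$ terms. By \eqref{eq:gram}, the squared $L^2$ norm of each term is
\[
\iint\vartheta(y)\overline{\vartheta(\tilde y)}\prod_{c'}G_{c'}(y,\tilde y)\,d\nu^m(y)\,d\nu^m(\tilde y),
\]
where
\[
G_{c'}=\per U[y_{A_{c'}},X_{c'}]\cdot\per U[\tilde y_{A_{c'}},X_{c'}]\cdot|B_{c'}|!\,\per U_2[y_{B_{c'}},\tilde y_{B_{c'}}].
\]
For legal $y$ and $\tilde y$, \eqref{eq:per} gives $|G_{c'}|\le(C\eta)^{|V_{c,c'}|}$. We use this for every color except $c_1$ and $c_2$.

For these two colors, $G_{c'}$ depends on all $2m$ variables, and its three permanents involve disjoint variables. Put $s=|B_{c'}|$. By \eqref{eq:gram} and \eqref{eq:spec},
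\[
\|G_{c'}\|_{L^2}\le(C\eta)^{m-s}\,(s!)^2\,\|U_2\|_{L^2}^s\le(C\eta)^m .
\]
Applying Cauchy--Schwarz to $G_{c_1}G_{c_2}$ yields $[F]\le(C\sqrt\eta)^{e(F)}$.

\paragraph{Case 3) A class of real leaves.}
All of their neighbors have the same color, so the factor is $m!\prod_ug(z_u)$ with $m=e(F)$. Suppose that $t$ variables are frozen. Using $m!\le v^{m-t}t^t$ and AM--GM, the $L^2$ norm is at most
\[
\big(v\|g\|_{L^2}\big)^{m-t}\Big(\sum_{\text{frozen}}|g(z_u)|\Big)^t .
\]
By \eqref{eq:g}, $[F]\le(C\sqrt\eta\,\beta)^{e(F)}$.

\paragraph{Case 4) A class of virtual leaves.}
The factor is $\prod_uh(z_u)$. By \eqref{eq:point}, $\|h\|_{L^2}^2\le C\eta$. Apply \eqref{eq:point} also to $z_P$ together with $t\ge1$ frozen values. AM--GM then bounds the product of the frozen factors by
\[
(C\eta v/t)^t\le(C\eta\kappa)^te^{v/\kappa}.
\]
So $[F]\le(C\kappa\sqrt\eta)^{e(F)}e^{v/\kappa}$. There are at most $\kappa$ such classes, so the exponential factors have product at most $e^v$.

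\subsubsection{Step 6: Summing up.}

Apply Theorem~\ref{thm:network} to the network of Step 5, noting that $\sum_F|J_F|\le2j$ and $\|\psi\|_\infty\le4$. Multiply by the contributions from Step 4. Every edge outside the small cliques, and every vertex inside them, contributes at most $\ell^C\sqrt\eta$. The factor $\beta$ occurs at most once for each real leaf or small clique, so at most $v$ times, and $\beta^v\le e^\rho$. The remaining factors have product at most $C^{j+v}\le C^{j+j'}$. This proves \eqref{eq:goal}.

Now combine \eqref{eq:rep}, Minkowski's inequality, \eqref{eq:goal} and \eqref{eq:phi}. For the graphs $H$ with a given pattern,
\[
N^v\sum_H\Phi^\cE(H)^2\le(\ell^C\sqrt\eta)^{j+j'}\Big(\int e^{3\rho/2}\,d|\pi|\Big)^2\le4(\ell^C\sqrt\eta)^{j+j'} .
\]
There are $\binom nv\le(eN)^v$ choices for the vertex set, and there are at most $\ell^{C(j+j')}$ patterns. The sum in Proposition~\ref{prop:sum} is therefore at most
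\[
\sum_{j+j'\ge1}(\ell^C\sqrt\eta)^{j+j'} .
\]
This is $o(1)$ when $C_0$ is large enough. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Let $n_1=n\lceil\log^3n\rceil$, so that $n_1p_a\ge\log^2n_1$ for all $a$. Let $D_1=\min(2D,n)$. Applied to the first $n$ vertices, the given polynomial also distinguishes the two models on $n_1$ vertices. By part 2 of Theorem~\ref{thm:main}, we have $\Gamma_{D_1}>\log^{-C_0}n_1$ at size $n_1$, for all large $n$.

Multiplying both $n_1$ and $D_1$ by an integer $L$ multiplies each term of \eqref{eq:Gamma} by at least $L$. For the last two terms, this follows by repeating the maximizing list $L$ times. Take $L=\lceil\log^{C_0+7}n\rceil$ and apply part 1. \qed

\begin{remark}[Tightness of the degree]
Suppose that a scan term in \eqref{eq:Gamma} is at least $\Lambda$. Let $f$ be the sum, over the scanned pairs, of $(Z/\text{threshold})^{2m\ell}$. This is a nonnegative polynomial of degree $O(D\log n)$. The tail bounds of Section~\ref{sec:upper} give $\E_0f^2=o(1)$, while $f\ge1$ with high probability under $\mathsf H_1$. So the sum of squared coefficients diverges at degree $O(D\log n)$, whichever high-probability event is used in place of $\cE$.
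\end{remark}

\section{Future Directions}

\paragraph{1. Beyond logarithmic losses.}
Our exponents are not optimized. Some loss is inherent in the form of $\Gamma_D$. For a planted clique, $\den_D(Q)\ge1$ at every $D$, although polynomials of small degree can fail.

\paragraph{2. Beyond block models.}
In a general graphon, two vertices need never have similar labels. The diagonal terms in $\den_D$ then need not correspond to any test, and we do not know what should replace them.

\paragraph{3. Beyond dense graphs.}
The proof of the lower bound also applies against $\mathbb G(n,q)$, with $q$-biased characters and with $Q$ equal to the excess edge probability divided by $\sqrt{q(1-q)}$. We do not know a matching list of tests when some edge probabilities are much larger than $q$.

\appendix
\section{Library of Examples}\label{app}

All thresholds below are stated up to polylogarithmic factors.

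\paragraph{One dense community.}
Let $p=(\alpha,1-\alpha)$ with $\alpha\le1/2$, let $Q_{11}=\delta>0$, and let the other entries of $Q$ be zero. Among the counts and the degree test, the edge count has the largest term, namely $n\alpha^2\delta$. We also have $\den_D(Q)\asymp\min(D,n\alpha)\delta^2$ and $n\,\den_D(R)=n\alpha^2\delta^2\,\den_D(Q)$. So, when the edge count fails, the critical budget is $D=\delta^{-2}$ if this is at most $n\alpha$. Otherwise detection is impossible.

\paragraph{A model in which only the codegree scan succeeds.}
Let $p=(\alpha,\frac{1-\alpha}2,\frac{1-\alpha}2)$ with $\alpha=n^{-1/2}$. Let $Q_{12}=-Q_{13}=n^{-1/3}$, extended symmetrically, and let the other entries be zero. All clique coefficients vanish. The wedge, 4-cycle, degree and edge-scan terms are $O(n^{-1/9})$ at every $D$. However,
\[
n\,\den_D(R)\asymp\min(D,\sqrt n)\,n^{-1/3}.
\]
The critical budget is therefore $n^{1/3}$. This scan is a graph analogue of the covariance scans used for sparse PCA \cite{DKWB}.

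\paragraph{Many communities.}
Take $k$ equally likely communities and $Q_{ab}=\delta(\one[a=b]-1/k)$. Then $d=0$ and $R=(\delta/k)Q$. Up to a constant, the largest count term is that of the triangle, $n\delta^2k^{-4/3}$. Moreover $\den_D(Q)\asymp\min(D,n/k)\delta^2$. For $k\asymp n^{0.6}$ and $\delta^2=n^{-0.22}$, the critical budget is $n^{0.22}$. Here the doubled edge of Challenge~\ref{ch:two} contributes order $n^{0.36}$, so the Gaussian comparison gives no lower bound even at degree two.

\end{document}
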